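# Sharp Limits on Steering Speciation and Collapse in Diffusion Models by Breaking Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a non-reversible drift $A=(I+Q)U$ can move the two dynamical transitions of a diffusion model. For a signal of strength $\mu$, the smallest speciation time over all constant anti-symmetric $Q$ is $\ln\mu/(2\rho)+O(\ln\ln\mu)$, uniformly in the dimension $d$. The rate $\rho$ is explicit, depends on the signal direction, and can far exceed the Lelièvre–Nier–Pavliotis rate $\operatorname{Tr}U/d$. For time-dependent $Q$ we find the optimum exactly. We then show that the collapse time, previously argued to be independent of $Q$, does depend on it, and we compute its exact range. For any data law with finite variance and entropy, and for large training sets, a constant $Q$ can reduce it by the ratio of the geometric to the arithmetic mean of the spectrum of $U$, and by no more. The two transitions decouple at low rank: rank $O(\ln d)$ gives optimal speciation to leading order and moves collapse by only $O(\ln d/d)$.

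## I. Introduction

A diffusion model generates data by reversing a noising process [1]. In high dimension the reverse trajectory passes through two transitions [2]. It selects a class at the *speciation time* $t_S$, and it becomes attached to one training point at the *collapse time* $t_C$.

Lu and Tang [3] proposed to steer these transitions with the forward drift

$$A=(I+Q)U,\qquad U=U^\top\succ0,\qquad Q=-Q^\top, \tag{1}$$

whose stationary law does not depend on $Q$. They derived a criterion for $t_S$ and showed numerically that some choices of $Q$ lower it. They also argued that $t_C$ is independent of $Q$, because $\operatorname{Tr}A=\operatorname{Tr}U$. The best choice of $Q$ was left undetermined.

We keep their model and their two criteria, and optimize over $Q$. There are three main results.

1. **Speciation has a sharp speed limit.** For constant $Q$ it is set by the largest average of $U$ over a subspace containing the signal (Theorems 1 and 2). The main difficulty is a finite-time lower bound valid for every $Q$, however large and in any dimension.
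2. **Collapse is not invariant.** We give its exact range for Gaussian data (Theorem 3) and its large-sample range for general data (Theorem 4). The invariance claim of [3] fails in that paper's own Gaussian mixture model.
3. **Low rank decouples the transitions.** This is the form in which the separation proposed in [3] holds (Theorem 5).

Section II reviews earlier work. Section III sets up the model and solves the underlying control problem. Section IV treats the two transitions, and Section V discusses the limitations. Proofs are in the Appendices.

## II. Related Works

### A. Non-Reversible Acceleration

Acceleration of Gaussian diffusions by an anti-symmetric drift goes back to Hwang, Hwang-Ma and Sheu [4]. Lelièvre, Nier and Pavliotis [5] proved that the largest spectral gap of (1) is $\operatorname{Tr}U/d$. Related constructions appear in [6, 7]. Guillin and Monmarché [8] also optimized the diffusion matrix, and Arnold and Signorello [9] showed that the prefactor can be brought arbitrarily close to one.

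These results concern the worst initial condition. Speciation concerns a specified signal subspace at a finite time, and its optimal rate is different. Our construction uses the constant-diagonal basis and the triangular completion familiar from this literature. The new ingredients are the adaptation to a subspace, the exact tuning to a prescribed time, and the matching lower bound.

### B. Phase Transitions in Diffusion Models

Speciation was described as symmetry breaking in [2, 10], and the entropic collapse criterion is due to Biroli et al. [2]. Hunt, Kamb and Ganguli [11] established its mutual-information form for general observation channels. We claim no novelty for this criterion. Albrychiewicz et al. [12] studied both transitions for coupled Ornstein–Uhlenbeck processes and found little change in the collapse time. Their perturbation is a different one from (1).

### C. Majorization and Control

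For a constant drift, majorization of the singular values of the flow is a known inequality [13], with equality cases studied in [14]. Sabbagh and Georgiou [15] characterized the covariances reachable by rotating a symmetric gain matrix. In a rotating frame, their result for an isotropic initial covariance is essentially Lemma 1 below.

## III. A Generative Diffusion Model with Non-Reversible Drift

### A. The Forward Process as a Gaussian Channel

The forward process is $dx=-Ax\,dt+\sqrt2\,dW_t$, started at a data point $a\in\mathbb R^d$, with $d\ge2$. We consider constant $Q$, as in [3], and also piecewise continuous $Q(t)$, which we call *protocols*.

Let $u_1\ge\dots\ge u_d>0$ be the eigenvalues of $U$, and let $u$ be the vector they form. Put

$$\bar u=\operatorname{Tr}U/d,\qquad u_g=(\det U)^{1/d},\qquad \Delta=u_1-u_d .$$

For a subspace $E$, write $P_E$ for its orthogonal projector and $U_E$ for the compression of $U$ to $E$. Norms without a subscript are Euclidean or operator norms.

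In the whitened variable $z=U^{1/2}x$ the drift matrix is $U+J$, where $J=U^{1/2}QU^{1/2}$ is an arbitrary anti-symmetric matrix. Define $F_t$ and the symmetric matrix $H_t$ by

$$\dot F_t=-(U+J)F_t,\qquad F_0=I,\qquad F_t^\top F_t=e^{-2H_t}.$$

The standard Gaussian is stationary for $z$, so $z_t=F_tz_0+\mathcal N(0,I-F_tF_t^\top)$. Equivalently,

$$F_t^{-1}z_t=z_0+\mathcal N(0,\,e^{2H_t}-I). \tag{2}$$

Thus $Q$ affects what $z_t$ reveals about the data only through $H_t$. Since $\frac{d}{dt}F_t^\top F_t=-2F_t^\top UF_t$, the noise covariance in (2) increases strictly with $t$.

For vectors, $h\prec y$ denotes majorization. This means that the totals agree and that, for every $j$, the $j$ largest entries of $h$ sum to at most the $j$ largest entries of $y$.

**Lemma 1.** *Fix $t>0$. The closure of the set of matrices $H_t$ produced by protocols is the set of symmetric matrices whose eigenvalue vector $h$ satisfies $h\prec tu$. For constant $Q$, the ordered eigenvalues satisfy $h=tu$ if and only if $[Q,U]=0$, and in that case $H_t=tU$.*

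In particular, $tu_d\le h_j\le tu_1$ for all $j$.

### B. Optimal Control of a Signal Subspace

A constant $Q$ can make any subspace contract uniformly at its mean rate $\tau(E)=\operatorname{Tr}U_E/\dim E$.

**Lemma 2.** *For every subspace $E\ne0$ and every $t>0$, there is a constant $J$ of rank at most $2\dim E$ such that $F_tv=e^{-\tau(E)t}v$ for all $v\in E$.*

Taking $E=\mathbb R^d$ gives $e^{-At}=e^{-\bar ut}I$. The rate of [5] is then attained with prefactor exactly one at the prescribed time.

Now let $V$ be a subspace of dimension $k\ge1$, and let $\nu_1\ge\dots\ge\nu_{d-k}$ be the eigenvalues of $U_{V^\perp}$. Define

$$\rho_V=\max_{E\supseteq V}\tau(E)=\max_{0\le j\le d-k}\frac{\operatorname{Tr}U_V+\nu_1+\dots+\nu_j}{k+j}. \tag{3}$$

The second form follows from Ky Fan's maximum principle. Equivalently, $\rho_V$ is the unique root $\rho$ of

$$\operatorname{Tr}U_V-k\rho+\sum_i(\nu_i-\rho)_+=0. \tag{4}$$

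**Theorem 1 (optimal rate on a subspace).** *For every constant $Q$ and every $t>0$,*

$$\|F_tP_V\|\ \ge\ \frac{\|F_tP_V\|_F}{\sqrt k}\ \ge\ \frac{e^{-\rho_Vt}}{e\,(2+\Delta t)}. \tag{5}$$

*For every $t>0$, some constant $Q$ gives $F_tP_V=e^{-\rho_Vt}P_V$. The factor $1/(\Delta t)$ in (5) cannot be improved in general, except by a constant.*

The bound (5) involves neither $d$ nor the size of $Q$. It therefore covers strongly non-normal drifts and drifts tuned to the time $t$.

At $\rho=\bar u$, the left side of (4) equals $\sum_i(\bar u-\nu_i)_+$. Hence $\rho_V\ge\bar u$, with strict inequality exactly when some $\nu_i<\bar u$. By interlacing, this happens whenever more than $k$ eigenvalues of $U$ lie below their mean.

## IV. Phase Transitions in the Generative Process

### A. The Speciation Transition

#### 1. General Criterion and Optimal Times

Let $\Sigma_B\succeq0$ be the between-class covariance and $\Sigma_{\rm sto}(t)$ the accumulated noise covariance. In [3], $t_S$ is the time at which the smallest eigenvalue of $\Sigma_{\rm sto}(t)-e^{-At}\Sigma_Be^{-A^\top t}$ vanishes. Put $S=U^{1/2}\Sigma_BU^{1/2}$. After whitening, that matrix becomes $I-F_t(I+S)F_t^\top$. Therefore

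$$t\ge t_S\iff\|F_t(I+S)F_t^\top\|\le1\iff e^{2H_t}\succeq I+S. \tag{6}$$

We use (6) for protocols as well. Let $V$ be the range of $S$, and let $\mu_1\ge\dots\ge\mu_k>0$ be its nonzero eigenvalues.

**Theorem 2 (range of the speciation time).**

*(a) Suppose $\mu_k\ge1$, and put $T=\ln\mu_k/(2\rho_V)$. Then*

$$T-\frac{1+\ln(2+\Delta T)}{\rho_V}\ \le\ \inf_{Q\ \rm constant}t_S\ \le\ \frac{\ln\mu_1}{2\rho_V}+\frac{\ln2}{2u_d}. \tag{7}$$

*(b) Over all protocols,*

$$\inf t_S=\max_{1\le j\le k}\frac{\sum_{i\le j}\ln(1+\mu_i)}{2\sum_{i\le j}u_i}. \tag{8}$$

*(c) Every protocol has $t_S\le\ln(1+\mu_1)/(2u_d)$. If $T'=\ln\mu_1/(2u_d)>0$, some constant $Q$ has $t_S\ge T'-[2+\ln(2+\Delta T')]/(2u_d)$.*

#### 2. Analysis in Special Cases

For two classes with means $\pm m$, we have $\Sigma_B=mm^\top$, $k=1$ and $\mu=m^\top Um$. Suppose the spectrum of $U$ stays in a compact subset of $(0,\infty)$. Then, uniformly in $d$ as $\mu\to\infty$,

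$$\inf_{Q\ \rm constant}t_S=\frac{\ln\mu}{2\rho_V}+O(\ln\ln\mu),\qquad \inf_{\rm protocols}t_S=\frac{\ln(1+\mu)}{2u_1}. \tag{9}$$

As an example, let $U=\operatorname{diag}(K,1,\dots,1)$ with $K>1$, and let $m$ be orthogonal to the first axis. The rates $r$ in $t_S\sim\ln\mu/(2r)$ are as follows.

| Drift | Rate |
|---|---|
| Reversible | $1$ |
| Any fixed drift with maximal spectral gap [3, 5] | $1+(K-1)/d$ |
| Best constant $Q$ | $(K+1)/2$ |
| Best protocol | $K$ |

In this example, maximizing the spectral gap gains almost nothing at large $d$, while the best constant $Q$ gains a factor $(K+1)/2$. Ref. [3] observed that a gap-maximizing drift can be beaten, and attributed this to short-time transients. Equation (9) shows that it can be beaten at leading order for large times too.

### B. The Collapse Transition

#### 1. General Criterion

The criterion of [2, 3] is $d\,[s(t)-s_G(t)]=\ln n$. Here $n\ge2$ is the number of training points, and $s$ and $s_G$ are the entropy densities of the noised data and of the noise. The left side is the mutual information $\mathcal I_t$ between $a$ and $x_t$, so $t_C$ solves

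$$\mathcal I_{t_C}=\ln n. \tag{10}$$

For Gaussian data with covariance $C\ne0$, put $\widetilde C=U^{1/2}CU^{1/2}$, with eigenvalues $c_1\ge\dots\ge c_d\ge0$. By (2),

$$\mathcal I_t=\tfrac12\ln\det\!\big[I+\widetilde C\,(e^{2H_t}-I)^{-1}\big]. \tag{11}$$

The trace of $A$ fixes only $\operatorname{Tr}H_t$, whereas (11) depends on the whole matrix. The argument in [3] treats the volume of the noised law as the product of a signal volume and a noise volume. That step fails, because the two covariances add and the determinant of their sum does not factor.

#### 2. Exact Range of the Collapse Time

Let $\psi(c,h)=\frac12\ln\!\big(1+\frac{c}{e^{2h}-1}\big)$, and define

$$\mathcal I^-_t=\min_{h\prec tu}\sum_j\psi(c_j,h_j),\qquad \mathcal I^+_t=\sum_j\psi(c_j,tu_{d+1-j}).$$

The minimization is a convex program in $d$ variables. Both functions decrease continuously and strictly from $\infty$ to $0$. Let $t^\pm$ solve $\mathcal I^\pm_t=\ln n$.

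**Theorem 3 (Gaussian data).**

*(a) The closure of the set of collapse times of protocols is $[t^-,t^+]$. For every $n$, we have $t^-<t^+$ unless $U$ is a multiple of the identity.*

*(b) If $C=cU^{-1}$, the collapse times of constant $Q$ fill this interval, endpoints included. The endpoints are*

$$t^-=\frac1{2\bar u}\ln\Big(1+\frac{c}{n^{2/d}-1}\Big),\qquad t^+=t_C(0).$$

*Moreover, $t_C(Q)<t_C(0)$ for every constant $Q$ with $[Q,U]\ne0$.*

*(c) Let $\widetilde C$ have range $V$ of dimension $k$. Suppose that its nonzero eigenvalues and the eigenvalues of $U$ stay in a compact subset of $(0,\infty)$. As $L=\ln(k/\ln n)\to\infty$,*

$$\inf_{Q\ \rm constant}t_C=\frac{L}{2\rho_V}+O(\ln L).$$

Part (c) covers training sets of polynomial size in $k$. It shows that the rate (3) governs both transitions. For very large training sets, the range does not depend on the data law.

**Theorem 4 (general data).** *Fix $U$ and a data law with finite second moment and finite differential entropy. Then*

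$$\lim_{n\to\infty}\inf_Q\frac{t_C(Q)}{t_C(0)}=\frac{u_g}{\bar u},\qquad \lim_{n\to\infty}\sup_Q\frac{t_C(Q)}{t_C(0)}=1.$$

*The limits are the same over constant $Q$ and over protocols.*

The ratio $u_g/\bar u$ is below one for every anisotropic $U$, and it can be arbitrarily small. For a fixed $Q$, the shift has an explicit leading term.

**Proposition 1.** *Let the data be Gaussian with $C\succ0$ and $[C,U]=0$. For fixed constant $Q$, as $n\to\infty$,*

$$t_C(Q)=t_C(0)-\frac{\|[Q,U]\|_F^2}{24\,d}\,t_C(0)^3+O\big(t_C(0)^4\big). \tag{12}$$

This includes the isotropic covariance $C=\sigma^2I$ used in [3]. In this setting, a constant $Q$ that leaves $t_C$ exactly unchanged for all $n$ must commute with $U$. By Lemma 1, it then leaves $t_S$ unchanged as well. The shift (12) is cubic in $t_C$, so it is easy to miss in simulations with moderate $Q$.

### C. Analysis of Gaussian Mixture Models

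Let the data law be $\frac12\mathcal N(m,C)+\frac12\mathcal N(-m,C)$ with $C\succ0$. Its mutual information exceeds (11) by at most $\ln2$, the entropy of the class label. In this subsection, $\mathcal I_t$ and $t_C$ refer to (11).

*Speciation time.* Let $v$ be the unit vector along $U^{1/2}m$. Given the class, half the posterior log-odds is distributed as $\mathcal N(\pm\gamma_t,\gamma_t)$, where

$$\gamma_t=\mu\,(F_tv)^\top\big[I+F_t(\widetilde C-I)F_t^\top\big]^{-1}F_tv .$$

Two reverse trajectories cloned at time $t$ therefore end in the same class with probability $\frac12+\frac12\mathbb E\tanh^2(\gamma_t+\sqrt{\gamma_t}Z)$, where $Z$ is standard normal. The matrix in brackets has spectrum between $\min(1,c_d)$ and $\max(1,c_1)$. If these bounds are fixed, $\gamma_t$ is comparable to $\mu\|F_tv\|^2$. By Theorem 1, the constant-$Q$ law in (9) then also holds when speciation is defined by a fixed level of the cloning probability.

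*Collapse time.* Draw $n$ independent training points $a_i$, and let $x_t$ be a noised copy of $a_1$. Put

$$w_i=\frac{p_t(x_t|a_i)}{\sum_jp_t(x_t|a_j)}.$$

This is the probability that the exact reverse process for the training set, started at $x_t$, ends at $a_i$. The next statement confirms that (10) marks a sharp change in these probabilities. It is a version of the criterion of [2, 11], proved by a standard channel-coding argument [16].

**Proposition 2.** *Fix $\delta\in(0,1)$ and let $n\to\infty$. If $\mathcal I_t\ge(1+\delta)\ln n$, then $w_1\to1$ in probability. If $\mathcal I_t\le(1-\delta)\ln n$, then $\max_iw_i\to0$ in probability. Both limits are uniform in $d,U,C,m,t$ and the protocol.*

*A counterexample to invariance.* Take $C=I$ and $n=200^{d/4}$, with $4\mid d$. Let $U$ and $Q$ consist of $d/2$ identical blocks

$$\begin{pmatrix}1&0\\0&99\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&q\\-q&0\end{pmatrix}.$$

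Put $T=\ln2/100$, and choose $q$ so that $99(1+q^2)=2500+\pi^2/T^2$. The blocks of $A$ then have eigenvalues $50\pm i\pi/T$, so $e^{-AT}=-I/\sqrt2$ and $e^{2H_T}=2I$. Equation (11) gives $e^{4\mathcal I_T/d}=2\cdot100$, so $t_C(Q)=T$. For $Q=0$,

$$e^{4\mathcal I_{2T}/d}=\frac1{1-e^{-4T}}\Big(1+\frac{99}{2^{3.96}-1}\Big)>36\cdot7.6>200.$$

Hence $t_C(0)>2\,t_C(Q)$ in every such dimension, although $U$ is diagonal and $Q$ is constant.

*Decoupling.* A shift of this size requires a perturbation of extensive rank, while speciation can be optimized at much lower rank.

**Theorem 5 (low-rank decoupling).** *Let $d\to\infty$ with $\ln n/d$ and $\mu/d$ bounded above and away from zero. Suppose the spectra of $U$ and $C$ stay in a compact subset of $(0,\infty)$.*

*(a) Every constant $Q$ of rank $r$ satisfies $|t_C(Q)-t_C(0)|=O(r/d)$, uniformly in $\|Q\|$.*

*(b) With $V=\operatorname{span}(v)$, some constant $Q$ of rank $O(\ln d)$ satisfies*

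$$t_S(Q)\le\frac{\ln\mu}{2\rho_V}+O(1),\qquad t_C(Q)=t_C(0)+O\Big(\frac{\ln d}{d}\Big).$$

By (7), no constant $Q$ of any rank improves this speciation time by more than $O(\ln\ln d)$.

## V. Discussion

An anti-symmetric drift redistributes a fixed total amount of contraction among directions. Speciation depends on how much of it reaches the signal, and collapse depends on how it is spread over the data covariance. Both transitions therefore respond to $Q$. They can be separated because a two-class signal occupies one direction, while a full-rank covariance occupies all $d$.

Two limitations remain. First, for constant $Q$ and general $C$, Theorems 3(c) and 4 give the optimal collapse time for small and for large training sets. Between these regimes we have the bounds of Theorem 3(a), but we know the exact constant-$Q$ range only when $C\propto U^{-1}$. Second, the optimal drifts can be large, and we have not accounted for discretization error or for learned scores. The impossibility bounds hold under any constraint on $Q$, but they need not be attained under a norm constraint.

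## Appendix A: Control of the Forward Flow

### 1. Proof of Lemma 1

Order the eigenvalues of $H_t$ as $h_1\ge\dots\ge h_d$, and let $W$ be spanned by the first $j$ eigenvectors. The volume element of $F_sW$ has logarithmic derivative $-\operatorname{Tr}U_{F_sW}$, because every compression of $J$ is traceless. By Ky Fan's principle,

$$\sum_{i\le j}h_i=\int_0^t\operatorname{Tr}U_{F_sW}\,ds\le t\sum_{i\le j}u_i, \tag{A1}$$

with equality for $j=d$. Hence $h\prec tu$.

Conversely, suppose $H$ has spectrum majorized by $tu$. That spectrum is a convex combination of permutations of $tu$ [17]. Thus

$$H=\sum_{l=1}^pt_l\,R_l^\top UR_l,\qquad t_l\ge0,\qquad\sum_lt_l=t,$$

with $R_l\in SO(d)$ and with commuting summands. Apply the rotation $R_1$, wait for time $t_1$ with $J=0$, apply $R_2R_1^\top$, wait for time $t_2$, and so on. The resulting propagator is $R_pe^{-H}$. Each rotation $R$ is the limit of the flow with $J=-\varepsilon^{-1}\log R$ over a time $\varepsilon\to0$. So $H$ lies in the closure.

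Finally, let $J$ be constant and suppose $h=tu$. Whenever $u_j>u_{j+1}$, equality in (A1) forces $F_sW$ to be the top $j$-dimensional spectral subspace of $U$ for all $s\in[0,t]$. That subspace is then invariant under $U+J$, and hence under $J$. Since $J$ is anti-symmetric, it commutes with every spectral projector of $U$. So $[J,U]=0$, which is equivalent to $[Q,U]=0$. Conversely, if $[J,U]=0$, then $F_t=e^{-Jt}e^{-Ut}$ and $H_t=tU$. ∎

### 2. Proof of Lemma 2

Write $\tau=\tau(E)$. A traceless symmetric matrix has a unit vector on which its quadratic form vanishes. By induction, $E$ has an orthonormal basis in which every diagonal entry of $U_E$ equals $\tau$. Group this basis into pairs, with one singleton if $\dim E$ is odd, and append a basis of $E^\perp$ as a last block.

Set $J_{ij}=U_{ij}$ above the block diagonal and $J_{ij}=-U_{ij}$ below it. Then $U+J$ is block upper triangular, so it preserves $E$. On the $l$-th pair, $U$ has some off-diagonal entry $b_l$. Choose $J$ there so that the block of $U+J$ is

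$$\begin{pmatrix}\tau&b_l+\omega_l\\ b_l-\omega_l&\tau\end{pmatrix},\qquad\omega_l^2=b_l^2+(2\pi l/t)^2 .$$

Set $J=0$ on the remaining diagonal blocks.

The eigenvalues of $U+J$ on $E$ are $\tau\pm2\pi il/t$, together with $\tau$ if there is a singleton. They are distinct, so the restriction is diagonalizable and $F_t=e^{-\tau t}I$ on $E$. The compression of $J$ to $E^\perp$ vanishes, so $\operatorname{rank}J\le2\dim E$. ∎

### 3. Proof of Theorem 1

Attainment follows from Lemma 2, applied to a maximizer in (3). The first inequality in (5) is immediate. For the second, the idea is to build an approximate projector onto the trajectory of $V$ and to test (4) against it. Write $\rho=\rho_V$.

*Step 1: a trace bound.* Let $0\preceq\Pi\preceq I$, and define $q\in[0,1]$ by $kq=\operatorname{Tr}[(I-\Pi)P_V]$. We claim that

$$\operatorname{Tr}[(U-\rho I)\Pi]\le k\Delta\,(q+\sqrt q). \tag{A2}$$

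Split the trace into blocks along $V\oplus V^\perp$.

- The $V$ block contributes at most $\operatorname{Tr}U_V-k\rho+k\Delta q$, because $\rho I-U_V\preceq\Delta I$.
- The $V^\perp$ block contributes at most $\sum_i(\nu_i-\rho)_+$.
- The two off-diagonal blocks contribute at most $2\|P_{V^\perp}UP_V\|_F\,\|P_{V^\perp}\Pi P_V\|_F$.

Subtracting $\frac12(u_1+u_d)I$ from $U$ shows that $\|P_{V^\perp}UP_V\|_F\le\sqrt k\,\Delta/2$. Also,

$$\|P_{V^\perp}\Pi P_V\|_F^2\le\operatorname{Tr}[(I-\Pi)^2P_V]\le kq .$$

So the off-diagonal blocks contribute at most $k\Delta\sqrt q$. Adding the three contributions and using (4) proves (A2).

*Step 2: a Lyapunov identity.* Put $\eta=1/t$ and $B=U+J-(\rho+\eta)I$, and define

$$G=e^{-Bt}P_V=e^{\rho t+1}F_tP_V,\qquad X=\int_0^te^{-Bs}P_Ve^{-B^\top s}\,ds\succeq0 .$$

Differentiating the integrand gives

$$BX+XB^\top=P_V-GG^\top. \tag{A3}$$

For $\varepsilon>0$, let $\Pi=X(X+\varepsilon I)^{-1}$. Then $0\preceq\Pi\preceq I$ and $(I-\Pi)X=X(I-\Pi)=\varepsilon\Pi$. Multiply (A3) by $I-\Pi$ and take the trace. Only $B+B^\top$ remains on the left, so $J$ cancels:

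$$2\varepsilon\operatorname{Tr}[(U-(\rho+\eta)I)\Pi]=kq-\operatorname{Tr}[(I-\Pi)GG^\top]\ge kq-\|G\|_F^2 .$$

Using (A2) and $\operatorname{Tr}\Pi\ge k(1-q)$, we obtain

$$\frac{\|G\|_F^2}{k}\ge2\varepsilon\eta+\beta q-2\varepsilon\Delta\sqrt q,\qquad\beta=1-2\varepsilon(\Delta+\eta). \tag{A4}$$

*Step 3: the choice of $\varepsilon$.* Let $D=\Delta+2\eta$ and $\varepsilon=\eta/D^2$. Then $\beta D^2=\Delta^2+2\Delta\eta+2\eta^2>\Delta^2$. Completing the square in $\sqrt q$ gives

$$\beta q-2\varepsilon\Delta\sqrt q\ge-\varepsilon^2\Delta^2/\beta\ge-\varepsilon^2D^2=-\varepsilon\eta .$$

By (A4), $\|G\|_F^2/k\ge\varepsilon\eta=(2+\Delta t)^{-2}$. This is (5).

*Sharpness.* For $0<b<\rho$, take

$$U=\begin{pmatrix}\rho&b\\b&\rho\end{pmatrix},\qquad J=\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix},\qquad\omega=\sqrt{b^2+\Omega^2},\qquad\Omega=\frac{\pi}{2t}.$$

Let $V$ be the first coordinate axis, so that $\rho_V=\rho$ and $\Delta=2b$. The matrix $Y=U+J-\rho I$ satisfies $Y^2=-\Omega^2I$, so $e^{-Yt}=-Y/\Omega$. Therefore

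$$e^{\rho t}\|F_tP_V\|=\frac{\omega-b}{\Omega}=\frac{\Omega}{\omega+b}\le\frac{\pi}{2\Delta t}.\qquad∎$$

## Appendix B: The Speciation Transition

**Proof of Theorem 2(a).** At $t=t_S$, equations (6) and (5) give

$$1\ge\mu_k\|F_tP_V\|^2\ge\frac{\mu_k\,e^{-2\rho_Vt}}{e^2(2+\Delta t)^2}.$$

Thus $t_S\ge T-[1+\ln(2+\Delta t_S)]/\rho_V$. If $t_S\le T$, this implies the lower bound in (7). If $t_S>T$, that bound is trivial.

For the upper bound, let $t$ be the right side of (7), and choose $Q$ attaining the rate in Theorem 1 at time $t$. Then

$$\|F_t(I+S)F_t^\top\|\le e^{-2u_dt}+\mu_1e^{-2\rho_Vt}\le\tfrac12+\tfrac12, \tag{B1}$$

so $t_S\le t$.

**Proof of (b).** Put $g_j=\frac12\ln(1+\mu_j)$ for $j\le k$, and $g_j=0$ otherwise. Let $t^*$ be the right side of (8). If $t\ge t_S$, then (6) and Weyl's monotonicity theorem give $h_j\ge g_j$ for all $j$. By (A1), $t\ge t^*$.

Conversely, $g$ is weakly majorized by $t^*u$. Hence some $h\prec t^*u$ satisfies $h\ge g$ entrywise [17, Sec. 5.A], and all entries of $h$ are positive. For $t>t^*$, let $H$ be diagonal in an eigenbasis of $S$, with eigenvalues $(t/t^*)h_j$. Then $e^{2H}-(I+S)$ is positive definite. By Lemma 1 the same holds for $H_t$ under some protocol, and that protocol has $t_S<t$.

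**Proof of (c).** The upper bound follows from $\|F_t\|\le e^{-u_dt}$.

For the lower bound, let $v$ be a top unit eigenvector of $S$. Let $f$ be a unit eigenvector of $U$ for $u_d$. After a choice of signs, $v=\cos\chi\,f+\sin\chi\,f'$ with $\chi\in[0,\pi/2]$ and a unit vector $f'\perp f$. Put

$$\theta=(2+\Delta T')^{-1/2},\qquad w=\sqrt{1-\theta^2}\,f+\theta f'.$$

Since $\theta^2\le\frac12$, we have $w^\top v\ge\theta$. Also $w^\top Uw\le u_d+\theta^2\Delta$.

For $J=Uww^\top-ww^\top U$, the vector $w$ is a left eigenvector of $U+J$ with eigenvalue $w^\top Uw$. So for $t\le T'$,

$$\|F_tv\|\ge w^\top F_tv\ge\theta e^{-u_dt-1}.$$

By (6), $\mu_1\|F_{t_S}v\|^2\le1$. Either $t_S>T'$, or these two inequalities give the stated bound. ∎

## Appendix C: The Collapse Transition

### 1. Proof of Theorem 3

With $y=e^{2h}>1$, we have

$$\partial_h^2\psi(c,h)=2y\Big[\frac1{(y-1)^2}+\frac{c-1}{(y-1+c)^2}\Big].$$

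This is positive for $c>0$, and $\psi(0,h)=0$. We also use Fiedler's inequality [18]. For positive semidefinite $X,Y$ with decreasing eigenvalues $x_j,y_j$, it states that

$$\prod_j(x_j+y_j)\le\det(X+Y)\le\prod_j(x_j+y_{d+1-j}).$$

**(a)** Apply this inequality to $\widetilde C$ and $e^{2H_t}-I$. It gives

$$\sum_j\psi(c_j,h_j)\le\mathcal I_t\le\sum_j\psi(c_j,h_{d+1-j}).$$

By Lemma 1, the left side is at least $\mathcal I_t^-$. The convex function $\sum_j\psi(c_j,h_j)$ attains its maximum over $\{h\prec tu\}$ at a permutation of $tu$. Fiedler's inequality for diagonal matrices shows that the reversed order is a maximizer. Hence $\mathcal I_t\le\mathcal I_t^+$, and $t_C\in[t^-,t^+]$.

Both values $\mathcal I_t^\pm$ are attained by matrices $H$ that commute with $\widetilde C$. By Lemma 1, protocols approach them. So for any $t>t^-$ some protocol has $\mathcal I_t<\ln n$, and thus $t_C<t$. The endpoint $t^+$ is approached in the same way. Intermediate values occur because $t_C$ is continuous along the line segment joining two protocols.

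If $U$ is not scalar, the first coordinate is not constant on $\{h\prec tu\}$. Since $\psi(c_1,\cdot)$ is strictly convex and the other terms are convex, the sum is not constant there. So $\mathcal I_t^-<\mathcal I_t^+$ for every $t$, and $t^-<t^+$.

**(b)** Here $\widetilde C=cI$, so $\mathcal I_t=\sum_j\psi(c,h_j)$. Strict convexity and majorization give

$$d\,\psi(c,\bar ut)\le\mathcal I_t\le\sum_j\psi(c,tu_j).$$

Equality holds on the right only if $h=tu$, which for constant $Q$ means $[Q,U]=0$. Solving $d\,\psi(c,\bar ut)=\ln n$ gives the formula for $t^-$. Lemma 2 with $E=\mathbb R^d$ and $t=t^-$ provides a constant $Q$ with $t_C(Q)=t^-$. Its multiples $\theta Q$, for $0\le\theta\le1$, fill the interval.

**(c)** We have

$$F_t^\top F_t\preceq(e^{2H_t}-I)^{-1}\preceq\frac{F_t^\top F_t}{1-e^{-2u_dt}} .$$

The eigenvalues of $\widetilde C^{1/2}F_t^\top F_t\widetilde C^{1/2}$ lie in $[0,c_1]$. On that interval, $\ln(1+x)\ge x\ln(1+c_1)/c_1$. Together with $\ln(1+x)\le x$, this gives

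$$\frac{c_k\ln(1+c_1)}{2c_1}\|F_tP_V\|_F^2\le\mathcal I_t\le\frac{c_1\|F_tP_V\|_F^2}{2(1-e^{-2u_dt})} .$$

The left inequality and (5) imply $2\rho_Vt_C+2\ln(2+\Delta t_C)\ge L-O(1)$. Hence $t_C\ge L/(2\rho_V)-O(\ln L)$ for every constant $Q$. The right inequality and the attainment statement of Theorem 1 give a constant $Q$ with $t_C\le L/(2\rho_V)+O(1)$. ∎

### 2. Proof of Theorem 4

Write $\mathcal S$ for differential entropy, and let $\xi$ be an independent standard Gaussian vector. By (2),

$$\mathcal I_t=\mathcal S\big(z_0+(e^{2H_t}-I)^{1/2}\xi\big)-\tfrac12\sum_j\ln\big[2\pi e\,(e^{2h_j}-1)\big].$$

Adding independent noise increases entropy. So the first term lies between $\mathcal S(z_0)$ and $\mathcal S\big(z_0+(e^{2u_1t}-1)^{1/2}\xi\big)$. The latter tends to $\mathcal S(z_0)$ as $t\to0$, because entropy is upper semicontinuous under weak convergence with convergent second moments. Therefore, uniformly over protocols,

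$$\mathcal I_t=\kappa-\tfrac12\sum_j\ln h_j+o(1)\qquad(t\to0),$$

where $\kappa=\mathcal S(z_0)-\frac d2\ln(4\pi e)$.

At each fixed $t>0$, the information $\mathcal I_t$ is bounded uniformly over protocols. Hence $t_C\to0$ uniformly as $n\to\infty$, and at $t=t_C$,

$$\prod_jh_j=(1+o(1))\,e^{2\kappa}n^{-2}.$$

Since $h\prec tu$, we have $(tu_g)^d\le\prod_jh_j\le(t\bar u)^d$, with equality on the left for $Q=0$. It follows that, uniformly in $Q$,

$$\frac{u_g}{\bar u}-o(1)\le\frac{t_C(Q)}{t_C(0)}\le1+o(1).$$

The upper value is attained by $Q=0$. For the lower value, choose $T$ so that the channel with noise covariance $(e^{2\bar uT}-1)I$ has mutual information $\ln n$. Lemma 2 gives a constant $Q$ with $H_T=\bar uTI$. Then $t_C(Q)=T$ and $\prod_jh_j=(T\bar u)^d$. ∎

### 3. Proof of Proposition 1

In the original coordinates, the noise covariance of the channel (2) is $N_t=2\int_0^te^{As}e^{A^\top s}\,ds$. Thus

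$$\mathcal I_t=\tfrac12\ln\det(C+N_t)-\tfrac12\ln\det N_t .$$

Centering the integral gives

$$e^{-At/2}N_te^{-A^\top t/2}=2t\Big[I+\frac{t^2}{24}\big(A^2+2AA^\top+(A^\top)^2\big)+O(t^4)\Big].$$

Taking determinants,

$$\ln\det N_t=d\ln(2t)+t\operatorname{Tr}U+\frac{t^2}{24}\|A+A^\top\|_F^2+O(t^4).$$

Now $A+A^\top=2U+[Q,U]$ and $\operatorname{Tr}(U[Q,U])=0$. Hence $\|A+A^\top\|_F^2=4\|U\|_F^2+\|[Q,U]\|_F^2$.

Next, $N_t(Q)-N_t(0)=t^2[Q,U]+O(t^3)$. Also $\operatorname{Tr}(C^{-1}[Q,U])=0$, because $C$ commutes with $U$. So $Q$ changes $\ln\det(C+N_t)$ only by $O(t^3)$, and

$$\mathcal I_t(Q)-\mathcal I_t(0)=-\frac{t^2}{48}\|[Q,U]\|_F^2+O(t^3).$$

Both curves have derivative $-d/(2t)+O(1)$. Solving (10) gives (12). ∎

### 4. Proof of Proposition 2

Let $\sigma$ be the class of $a_1$, and put $\iota=\ln[p_t(x_t|a_1)/p_t(x_t|\sigma)]$. Given the class, the channel splits into independent scalar Gaussian channels with signal-to-noise ratios $\lambda_j$. Each contributes $\frac12\ln(1+\lambda_j)+\frac12(Z_j^2-Z_j'^2)$ to $\iota$, where $Z_j,Z_j'$ are standard normal with squared correlation $1/(1+\lambda_j)$. Therefore

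$$\mathbb E\,\iota=\mathcal I_t,\qquad\operatorname{Var}\iota=\sum_j\frac{\lambda_j}{1+\lambda_j}\le2\mathcal I_t .$$

Suppose $\mathcal I_t\ge(1+\delta)\ln n$. By Chebyshev's inequality, $\iota\ge(1+\delta/2)\ln n$ except with probability $O(1/(\delta^2\ln n))$. We have $1-w_1\le e^{-\iota}Y$, where

$$Y=\sum_{i\ge2}\frac{p_t(x_t|a_i)}{p_t(x_t|\sigma)},\qquad\mathbb EY=n-1.$$

By Markov's inequality, $Y\le n^{1+\delta/4}$ except with probability at most $n^{-\delta/4}$. Hence $w_1\to1$.

Suppose instead that $\mathcal I_t\le(1-\delta)\ln n$. By symmetry we may choose the noised training point uniformly at random, and define $\iota$ with that point in place of $a_1$. Then $\mathbb E\max_iw_i$ is the success probability of the best guess of its index. Let $D_i$ be the decision regions, and let $p_t$ be the population density, so that $p_t(x|\sigma)\le2p_t(x)$. Put $\ell=(1-\delta/2)\ln n$. The probability of success together with $\iota\le\ell$ is at most

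$$\frac1n\sum_i\int_{D_i}2e^{\ell}p_t(x)\,dx=2n^{-\delta/2}.$$

By Chebyshev's inequality, $\mathbb P(\iota>\ell)=O(1/(\delta^2\ln n))$. Hence $\mathbb E\max_iw_i\to0$. ∎

### 5. Proof of Theorem 5

**(a)** Let $R$ be the range of $J$, which has dimension $r$. Put $U'=P_RUP_R+P_{R^\perp}UP_{R^\perp}$. In trace norm, $\|U-U'\|_1\le r\Delta$.

The flows generated by $U+J$, $U'+J$, $U'$ and $U$ are all contractions. By Duhamel's formula, replacing $U$ by $U'$ changes a flow by at most $tr\Delta$ in trace norm. The flows of $U'+J$ and $U'$ agree on $R^\perp$, so they differ by at most $2r$. Thus

$$\|F_t(Q)-F_t(0)\|_1\le2r(1+\Delta t). \tag{C1}$$

Equation (11) can be written as

$$\mathcal I_t=\tfrac12\ln\det[I+F_t(\widetilde C-I)F_t^\top]-\tfrac12\ln\det[I-F_tF_t^\top].$$

Both matrices are at least $(1-e^{-2u_dt})I$. On such matrices, $\ln\det$ is Lipschitz in trace norm with constant $(1-e^{-2u_dt})^{-1}$. By (C1), $|\mathcal I_t(Q)-\mathcal I_t(0)|=O(r)$ on compact subintervals of $(0,\infty)$.

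Every collapse time lies in one such interval, independent of $d$ and $Q$, because

$$d\,\psi(c_d,tu_1)\le\mathcal I_t\le d\,\psi(c_1,tu_d).$$

On that interval, the eigenvalues $\lambda_j(t)$ of $\widetilde C^{1/2}(e^{2tU}-I)^{-1}\widetilde C^{1/2}$ are bounded away from zero. They also satisfy $\lambda_j(t+s)\le e^{-2u_ds}\lambda_j(t)$ for $s\ge0$. So $\mathcal I_t(0)=\frac12\sum_j\ln(1+\lambda_j(t))$ decreases at a rate at least proportional to $d$. A change of $O(r)$ in the information therefore moves the root of (10) by $O(r/d)$.

**(b)** Put $r=\lceil\ln d\rceil$. Let $E$ be spanned by $v$ and the eigenvectors of $U_{V^\perp}$ with $\nu_i>\rho_V$, keeping only the first $r-1$ of them if there are more. If none is dropped, then $\tau(E)=\rho_V$ by (4). Otherwise,

$$\tau(E)\ge\frac{u_d+(r-1)\rho_V}{r}\ge\rho_V-\frac\Delta r .$$

Apply Lemma 2 to $E$ at the time $t=\ln\mu/(2\tau(E))+\ln2/(2u_d)$. As in (B1), $t_S\le t$. Since $\ln\mu=O(r)$, we have $t\le\ln\mu/(2\rho_V)+O(1)$. The rank of $Q$ is at most $2r$, so part (a) gives the claim for $t_C$. ∎
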